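\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T_L}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A short proof for 3-fold symmetric Euler flows]{A Short Proof of Gradient Growth and Relaxation for 3-fold Symmetric Scale-Invariant Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

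\begin{abstract}
Cao, Fan and Qin recently proved two results on 3-fold symmetric zero-homogeneous solutions of the planar Euler equation. The angular derivative of a nonconstant profile diverges in $L^p$, $p>1$, and in $L\log L$. Moreover, a profile made of countably many monotone arcs and jumps relaxes to jump profiles, with each arc producing at most one or two jumps according to its sign. We give short proofs of both results under the same hypotheses. The main observation is that, at each fixed time, the position of a fluid particle solves a linear Hill equation in the particle label, with a potential that has the sign of the initial derivative. Green's formula then bounds the Jacobian of the flow by a single integrable function of time. This replaces the cross-ratio monotonicity and the analysis of limiting solutions. Gradient growth follows from two explicit inequalities, without compactness. For $C^1$ data we also show that $\|g_\theta(t)\|_{L^\infty}^{-1}$ is integrable in time.
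\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and the equation}

An ideal incompressible fluid in the plane transports its own vorticity:
\begin{equation}\label{eq:euler}
 \partial_t\omega+U\cdot\nabla\omega=0,\qquad U=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
Solutions exist globally, by the work of H\"older and Wolibner \cite{Holder,Wolibner} for smooth data and of Yudovich \cite{Yudovich} for bounded vorticity. Much less is known about their behavior at large times. The vorticity gradient can grow double exponentially in the disk \cite{KS}, Sobolev norms are unbounded for generic data \cite{AS}, and small perturbations of Couette flow relax by inviscid damping \cite{BM}. The survey \cite{DE} describes the main conjectures.

Scale-invariant flows form a class in which such questions can be answered for large data. In polar coordinates they have vorticity $\omega=g(t,\theta)$ and stream function $r^2G(t,\theta)$. Elgindi and Jeong \cite{EJ} showed that they are well defined when $g$ is bounded and $m$-fold symmetric, that is, $2\pi/m$-periodic, with $m\geq3$. For $m\geq4$, Said, Elgindi and Murray \cite{EMS} proved that profiles with one-sided limits at every point relax to step functions. Suleiman \cite{Suleiman} showed that this can fail for profiles that are only bounded. The method of \cite{EMS} needs the periodic Green kernel of $\partial_{\theta\theta}+4$ to be nonnegative, which is false for $m=3$.

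The case $m=3$ was treated by Cao, Fan and Qin \cite{CFQ}, who thereby answered \cite[Problem~5]{DE} for smooth 3-fold symmetric profiles. They obtain gradient growth from a monotone entropy and a compactness argument. Their proof of relaxation is considerably longer. It establishes monotonicity of a four-point cross-ratio through a Peano kernel in projective charts, and then passes to limits of time translates of the solution, of the transported measures, of their quantiles and of the kernels. The purpose of this paper is to prove their growth and relaxation theorems, in full, by direct estimates.

Put $L=2\pi/3$, $\T=\R/L\mathbb Z$ and $u=2G$. For the flows above, \eqref{eq:euler} reduces to
\begin{equation}\label{eq:main}
 g_t+ug_\theta=0,\qquad u_{\theta\theta}+4u=2g,\qquad\theta\in\T .
\end{equation}
Functions and measures on $\T$ are identified with their periodic lifts to $\R$. We write $D$ for the distributional derivative in space, $\|\cdot\|_{\mathcal M}$ for the total variation norm on $\T$, and $F_\#\mu$ for the push-forward of $\mu$ by $F$. Functions of bounded variation are taken right-continuous. Integrals with no indicated domain are over $\T$.

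The only result on \eqref{eq:main} that we quote is well-posedness \cite[Proposition~3.5]{EJ}: each $g_0\in L^\infty(\T)$ generates a unique solution $g(t)=S_tg_0$ in $L^\infty(\R\times\T)\cap C(\R;L^1(\T))$, and this solution is transported by the flow of $u$. Negative times are reached through the symmetry
\begin{equation}\label{eq:reverse}
 g(t,\theta)\longmapsto-g(-t,\theta).
\end{equation}
The flow is defined for $x\in\R$ by $\chi_t=u(t,\chi)$, $\chi(0,x)=x$, and $J:=\chi_x$ is its Jacobian. Thus $\chi(t,x+L)=\chi(t,x)+L$, and
\begin{equation}\label{eq:transport}
 g(t,\chi(t,x))=g_0(x),\qquad Dg(t)=\chi(t)_\#Dg_0\quad\text{if }g_0\in BV(\T).
\end{equation}

\subsection{Main results}

The three theorems below are \cite[Theorems~1.1, 1.3 and~1.4]{CFQ}. Let $\Phi(\xi)=\xi\log(e+\xi)$.

\begin{thm}\label{thm:growth}
Let $g_0\in W^{1,1}(\T)$ be nonconstant.
\begin{enumerate}[label=(\roman*)]
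\item If $g_0\in W^{1,p}(\T)$ with $1<p\leq\infty$, then $\|g_\theta(t)\|_{L^p}\to\infty$ as $t\to\pm\infty$.
\item If $\int\Phi(|g_0'|)\dd\theta<\infty$, then $\int\Phi(|g_\theta(t)|)\dd\theta\to\infty$ as $t\to\pm\infty$.
\end{enumerate}
\end{thm}

The relaxation theorems concern the following data.

\begin{defn}\label{def:dec}
A \emph{decomposition} of $g_0\in BV(\T)$ is a representation
\begin{equation}\label{eq:dec}
 Dg_0=\sum_{j\in\mathcal J_+}\mu_j^+-\sum_{j\in\mathcal J_-}\mu_j^-+\sum_{k\in\mathcal J_0}c_k\delta_{b_k},
\end{equation}
with finite or countable index sets, such that:
\begin{enumerate}[label=(\alph*)]
\item $\mu_j^\pm$ is a non-atomic positive measure of mass $m_j^\pm>0$, carried by an open arc $I_j^\pm$, which may be the circle minus a point;
\item the arcs are pairwise disjoint, and the $b_k$ are distinct points outside them;
\item $\sum m_j^++\sum m_j^-+\sum|c_k|<\infty$.
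\end{enumerate}
We set $\nu_j^\pm(t)=\chi(t)_\#\mu_j^\pm$, regarded as a measure on $\T$.
\end{defn}

Let $\mathfrak A_\ell(\kappa)$ be the set of positive measures on $\T$ of mass $\kappa$ supported on at most $\ell$ points. It is compact for the distance
\[
 \dBL(\nu,\rho)=\sup\Bigl\{\Bigl|\int\varphi\dd(\nu-\rho)\Bigr|:\|\varphi\|_\infty+\Lip(\varphi)\leq1\Bigr\},
\]
which metrizes weak-* convergence of positive measures of a given mass. Let $\mathcal P_N(B)$ be the set of step functions on $\T$ that are bounded by $B$ in absolute value and have at most $N$ jumps. Throughout the paper, $\alpha$ and $r$ are any exponents with
\[
 1\leq r<\infty,\qquad0\leq\alpha<1/r .
\]
We put $W^{0,r}=L^r$. For $\alpha>0$ the norm of $W^{\alpha,r}(\T)$ is $\|f\|_{L^r}+[f]_{\alpha,r}$, where
\begin{equation}\label{eq:gagliardo}
 [f]_{\alpha,r}^r=\int_{-L/2}^{L/2}\frac{\|f(\cdot+z)-f\|_{L^r}^r}{|z|^{1+\alpha r}}\dd z .
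\end{equation}

\begin{thm}\label{thm:finite}
Suppose that $g_0$ has a decomposition whose index sets $\mathcal J_+,\mathcal J_-,\mathcal J_0$ have finite cardinalities $M_+,M_-,M_0$. Then, for every component,
\begin{equation}\label{eq:atoms}
\begin{aligned}
 \dBL\bigl(\nu_j^+(t),\mathfrak A_1(m_j^+)\bigr)&\to0,&
 \dBL\bigl(\nu_j^-(t),\mathfrak A_2(m_j^-)\bigr)&\to0&&(t\to+\infty),\\
 \dBL\bigl(\nu_j^+(t),\mathfrak A_2(m_j^+)\bigr)&\to0,&
 \dBL\bigl(\nu_j^-(t),\mathfrak A_1(m_j^-)\bigr)&\to0&&(t\to-\infty).
\end{aligned}
\end{equation}
With $N_\pm=M_0+M_\pm+2M_\mp$, one has
\begin{equation}\label{eq:finite}
 \dist_{W^{\alpha,r}}\bigl(g(t),\mathcal P_{N_\pm}(\|g_0\|_\infty)\bigr)\to0\qquad(t\to\pm\infty).
\end{equation}
The sets $\mathcal P_N(B)$ are flow-invariant and compact in $W^{\alpha,r}$.
\end{thm}

Let $\Omega_\pm(g_0)$ be the set of all $L^1$ limits of sequences $g(t_n)$ with $t_n\to\pm\infty$. A \emph{jump profile} is a $BV$ function with purely atomic derivative.

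\begin{thm}\label{thm:countable}
Suppose that $g_0$ has a decomposition, finite or not. Then \eqref{eq:atoms} holds for every component. The sets $\Omega_\pm(g_0)$ are nonempty, flow-invariant and compact in $W^{\alpha,r}$, and
\begin{equation}\label{eq:attract}
 \dist_{W^{\alpha,r}}\bigl(g(t),\Omega_\pm(g_0)\bigr)\to0\qquad(t\to\pm\infty).
\end{equation}
Each $h\in\Omega_\pm(g_0)$ is a jump profile. More precisely,
\begin{equation}\label{eq:limit}
 Dh=\sum_{j\in\mathcal J_+}\rho_j^+-\sum_{j\in\mathcal J_-}\rho_j^-+\sum_{k\in\mathcal J_0}c_k\delta_{z_k},
\end{equation}
with absolute convergence in total variation, for some points $z_k$ and some measures $\rho_j^\pm$. If $h\in\Omega_+(g_0)$, they can be chosen with $\rho_j^+\in\mathfrak A_1(m_j^+)$ and $\rho_j^-\in\mathfrak A_2(m_j^-)$. If $h\in\Omega_-(g_0)$, they can be chosen with $\rho_j^+\in\mathfrak A_2(m_j^+)$ and $\rho_j^-\in\mathfrak A_1(m_j^-)$.
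\end{thm}

Parts (i) and (ii) of the next statement recover \cite[Corollaries~1.5 and~1.7]{CFQ}. Part (iii) is a by-product of our method that does not appear there.

\begin{cor}\label{cor:C1}
Let $g_0\in C^1(\T)$ be nonconstant.
\begin{enumerate}[label=(\roman*)]
\item Theorems~\ref{thm:growth} and~\ref{thm:countable} apply to $g_0$. If $|t_n|\to\infty$ and $g(t_n)\rightharpoonup h$ in $L^2$, then $g(t_n)\to h$ in $W^{\alpha,r}$, $h$ is a jump profile, and $\{S_th:t\in\R\}$ is precompact in $W^{\alpha,r}$.
\item If $g_0$ is a Morse function with $n$ local maxima, then \eqref{eq:finite} holds with $N_\pm=3n$, and every $h$ as in \textup{(i)} lies in $\mathcal P_{3n}(\|g_0\|_\infty)$.
\item If $1<p\leq\infty$ and $1/p+1/p'=1$, then $\int_\R\|g_\theta(t)\|_{L^p}^{-p'}\dd t<\infty$.
\end{enumerate}
\end{cor}

For example, (iii) rules out the bound $\|g_\theta(t)\|_{L^\infty}=O(t\log t)$. The paper \cite{CFQ} also transfers the theorems to the plane and classifies three-jump orbits by a separate ODE computation. We do not revisit those parts.

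\subsection{Key ideas of the proof}

For relaxation, let $\mu=Dg_0$ and
\begin{equation}\label{eq:defs}
 y=J^{-1/2},\qquad\gamma=ye^{i\chi},\qquad\tau(t,x)=\int_0^tJ(s,x)\dd s .
\end{equation}
Here $\gamma(t,x)\in\mathbb C$ is the position of the planar fluid particle that starts at $e^{ix}$. At each fixed time it solves the linear equation
\[
 \gamma_{xx}+(1+\tau\mu)\gamma=0 .
\]
The flow maps one period to an arc of length $L<\pi$. Hence, over one period, a suitable component of $\gamma$ is positive and comparable to $y$. This component is concave where $\mu\geq0$, and convex up to a lower-order term where $\mu\leq0$. In the first case the local integral of $\tau y$ against $|\mu|$ is controlled by $y$ at any interior point. In the second case it is controlled by $y$ at one of the two endpoints. On the other hand, $\tau y$ becomes large, because
\[
 (\tau y)^{-2}=-\partial_t(1/\tau)
\]
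is integrable on $[1,\infty)$. Consequently $J$ becomes small inside an increasing arc, and inside a decreasing arc away from one possibly moving label. These two statements give one atom and two atoms, respectively.

For growth we keep the entropy $\int g_\theta\log|g_\theta|$ of \cite{CFQ}, but compare its production with the variance $V(t)$ of $g(t)$. The $L\log L$ modular is bounded below both in terms of $\int_0^tV$ and in terms of $\log(1/V(t))$. One of these two quantities must diverge.

Several ingredients have antecedents. The function $y$ is used in \cite{EMS}, where it solves a second-order equation in \emph{time} whose coefficient is nonnegative for $m\geq4$; see also \cite{SS}. The Hill equation in the \emph{label} expresses the classical relation between the Schwarzian derivative, the operator $\partial^3+4\partial$ and plane curves \cite{OT}. The cross-ratio of \cite{CFQ} reflects the same projective structure. For other one-dimensional fluid models, planar curves built from powers of the Jacobian appear in \cite{Preston}, and a linear equation in the label appears in \cite{Kogelbauer}. What we add is the Hill equation for \eqref{eq:main} and the Jacobian bounds of Proposition~\ref{prop:jac} that follow from it.

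\medskip

Section~\ref{sec:growth} contains the proof of Theorem~\ref{thm:growth} and a standard compactness lemma. Section~\ref{sec:relax} derives the Hill equation and proves the remaining results. The symmetry \eqref{eq:reverse} replaces $\chi(t)$ by $\chi(-t)$ and exchanges the positive and negative components of $Dg_0$. It therefore suffices to prove all asymptotic statements for $t\to+\infty$.

\section{Gradient growth and compactness}\label{sec:growth}

We first record the bounds on the flow, then prove Theorem~\ref{thm:growth}. The last subsection is needed only for the statements about limit sets.

\subsection{Flow estimates}

We have $u=2K_L*g$, where $K_L$ is the periodic Lipschitz function equal to $\cos(2\theta-L)/(4\sin L)$ on $[0,L]$. Hence $u\in C(\R;C^1(\T))$ and, for an absolute constant $C_0$,
\begin{equation}\label{eq:u}
 \|u(t)\|_{C^1}\leq C_0\|g(t)\|_{L^1}\leq\Lambda:=C_0L\|g_0\|_\infty .
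\end{equation}
Also $u_{\theta\theta}=2g-4u$ is bounded. Thus $\chi(t,\cdot)$ is an increasing $C^1$ diffeomorphism, and
\begin{equation}\label{eq:J}
 \log J(t,x)=\int_0^tu_\theta(s,\chi(s,x))\dd s,\qquad J(t,x)\leq e^{\Lambda|t-s|}J(s,x).
\end{equation}
We shall use the following form of Barbalat's lemma twice.

\begin{lem}\label{lem:decay}
Let $f\geq0$ be integrable on $[1,\infty)$, and suppose that $f(t)\leq e^{\Lambda(t-s)}f(s)$ for $1\leq s\leq t$. Then $f(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $t\geq2$ we have $f(t)\leq e^\Lambda\int_{t-1}^tf(s)\dd s$.
\end{proof}

\subsection{Gradient growth}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Since $\Phi(\xi)\leq C_p(1+\xi^p)$ for $1<p<\infty$, and $\|\cdot\|_{L^2}\leq\sqrt L\,\|\cdot\|_{L^\infty}$, part (i) follows from part (ii). To prove (ii), let $q=g_\theta$, let $\bar g(t)$ be the mean of $g(t)$, and put
\[
 \mathcal N(t)=\int\Phi(|q|)\dd\theta,\qquad
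 V(t)=\int|g-\bar g|^2\dd\theta=\min_{c\in\R}\int|g_0(x)-c|^2J(t,x)\dd x .
\]
The last expression is positive, and by \eqref{eq:J} it satisfies $V(t)\leq e^{\Lambda|t-s|}V(s)$. We give two lower bounds for $\mathcal N$.

The first uses the entropy $\mathcal H(t)=\int q\log|q|\dd\theta$, with $0\log0=0$. By hypothesis $\mathcal H(0)$ is finite. From $q(t,\chi)J=q_0$ and \eqref{eq:J},
\[
 \mathcal H(t)-\mathcal H(0)=-\int q_0\log J\dd x
 =-\int_0^t\!\!\int u_\theta g_\theta\dd\theta\dd s
 =\int_0^t\!\!\int u_{\theta\theta}\,g\dd\theta\dd s .
\]
If $g=\sum\widehat g_ke^{3ik\theta}$, Parseval's identity gives
\[
 \int u_{\theta\theta}\,g\dd\theta=2L\sum_{k\neq0}\frac{9k^2}{9k^2-4}|\widehat g_k|^2\geq2V .
\]
Since $q\log|q|\leq\Phi(|q|)+1$, we obtain
\begin{equation}\label{eq:lower1}
 \mathcal N(t)\geq2\int_0^tV(s)\dd s+\mathcal H(0)-L\qquad(t\geq0).
\end{equation}

The second uses the conserved oscillation $\sigma=\max g-\min g>0$. Fix $t$ and let $Z=\{\theta\in\T:|g-\bar g|\geq\sigma/4\}$. Chebyshev's inequality gives $|Z|\leq16V/\sigma^2$. The absolutely continuous function $|g-\bar g|$ takes both the values $0$ and $\sigma/2$, so $\int_Z|q|\dd\theta\geq\sigma/4$. As $\Phi$ is convex and increasing, Jensen's inequality yields
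\begin{equation}\label{eq:lower2}
 \mathcal N(t)\geq|Z|\,\Phi\Bigl(\frac{\sigma}{4|Z|}\Bigr)\geq\frac\sigma4\log\frac{\sigma^3}{64V(t)} .
\end{equation}

If $\int_0^\infty V=\infty$, then $\mathcal N(t)\to\infty$ by \eqref{eq:lower1}. Otherwise $V(t)\to0$ by Lemma~\ref{lem:decay}, and $\mathcal N(t)\to\infty$ by \eqref{eq:lower2}.
\end{proof}

\subsection{Compactness and flow continuity}

For $B,M\geq0$ let
\[
 \mathcal B(B,M)=\{f\in BV(\T):\|f\|_\infty\leq B,\ \|Df\|_{\mathcal M}\leq M\}.
\]

\begin{lem}\label{lem:compact}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set $\mathcal B=\mathcal B(B,M)$ is compact in $L^1$, and the topologies of $L^1$ and $W^{\alpha,r}$ agree on it.
\item For each $t\in\R$, $S_t$ maps $\mathcal B$ continuously into itself.
\item The set $\mathcal P_N(B)$ is flow-invariant and compact in $W^{\alpha,r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Compactness is Helly's theorem. Let $f_n\to f$ in $L^1$, with $f_n,f\in\mathcal B$, and put $h_n=f_n-f$. Then $h_n\to0$ in $L^r$ by boundedness, and
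\[
 \|h_n(\cdot+z)-h_n\|_{L^r}^r\leq(4B)^{r-1}2M|z| .
\]
Since $\alpha r<1$, dominated convergence in \eqref{eq:gagliardo} gives $[h_n]_{\alpha,r}\to0$.

(ii) Invariance follows from \eqref{eq:transport}. Let $g,\tilde g$ be solutions with data in $\mathcal B$ and flows $\chi,\tilde\chi$. Put $d(t)=\|\chi(t)-\tilde\chi(t)\|_\infty$, and take $\Lambda=C_0LB$. At time $t$, the value $g_0(\tilde\chi^{-1}(\theta))$ is attained by $g(t)$ within distance $d$ of $\theta$. It therefore differs from $g(t,\theta)$ by at most $|Dg(t)|([\theta-d,\theta+d])$. Integrating in $\theta$, and using \eqref{eq:J} to estimate $(g_0-\tilde g_0)\circ\tilde\chi^{-1}$, we get
\[
 \|g(t)-\tilde g(t)\|_{L^1}\leq2Md(t)+e^{\Lambda|t|}\|g_0-\tilde g_0\|_{L^1}.
\]
The equations for the flows and the linear estimate in \eqref{eq:u} give
\[
 d(t)\leq\Bigl|\int_0^t\bigl(\Lambda d(s)+C_0\|g(s)-\tilde g(s)\|_{L^1}\bigr)\dd s\Bigr| .
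\]
By Gronwall's inequality, $\|g(t)-\tilde g(t)\|_{L^1}\leq C(t,B,M)\|g_0-\tilde g_0\|_{L^1}$.

(iii) Invariance again follows from \eqref{eq:transport}. We have $\mathcal P_N(B)\subset\mathcal B(B,2NB)$, so by (i) it remains to check closedness in $L^1$. If $f_n\in\mathcal P_N(B)$ converge to $f$, their jump points converge along a subsequence. Then $Df$ vanishes away from the at most $N$ limit points.
\end{proof}

\section{Atomicity and relaxation to jump profiles}\label{sec:relax}

In this section $g_0\in BV(\T)$, $\mu=Dg_0$, $t>0$, and $y,\gamma,\tau$ are given by \eqref{eq:defs}. The first two subsections do not require a decomposition of $g_0$.

\subsection{A Hill equation in the particle label}

\begin{lem}\label{lem:hill}
For each $t$, the function $\gamma(t,\cdot)$ is Lipschitz, its derivative is locally of bounded variation, and
\begin{equation}\label{eq:hill}
 D^2\gamma+\gamma=-\tau\gamma\,\mu\qquad\text{as measures on }\R .
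\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:J}, \eqref{eq:transport} and $u_{\theta\theta}=2g-4u$, the function $\log J(t,\cdot)$ is Lipschitz, with derivative
\[
 w(t,x)=\int_0^tv(s,x)\dd s,\qquad\text{where }v:=\bigl(2g_0-4u(t,\chi)\bigr)J .
\]
Thus $J_x=wJ$ and $w_t=v$, while $J_t=u_\theta(t,\chi)J$. The product rule for a $BV$ function times a Lipschitz function gives
\[
 Dv=2J\mu-4u_\theta(t,\chi)J^2+vw=2J\mu+\partial_t\bigl(\tfrac12w^2-2J^2\bigr).
\]
We integrate in time. Since $w=0$ and $J=1$ at $t=0$,
\begin{equation}\label{eq:schwarz}
 Dw=2\tau\mu+\tfrac12w^2-2J^2+2 .
\end{equation}
Finally, $\gamma_x=(iJ-\frac12w)\gamma$, and so
\[
 D^2\gamma=\bigl(iwJ-\tfrac12Dw+(iJ-\tfrac12w)^2\bigr)\gamma
 =\bigl(-\tfrac12Dw+\tfrac14w^2-J^2\bigr)\gamma=-(1+\tau\mu)\gamma .\qedhere
\]
\end{proof}

For smooth data, \eqref{eq:schwarz} says that the Schwarzian derivative of $\chi$ equals $2\tau g_0'-2(J^2-1)$.

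\subsection{Jacobian bounds on intervals of one sign}

All our decay estimates are expressed through the function
\[
 \eta(t):=\int(\tau y)^{-2}\dd|\mu|=\int\frac{J}{\tau^2}\dd|\mu| .
\]

\begin{lem}\label{lem:eta}
We have $\int_1^\infty\eta(t)\dd t\leq e^\Lambda\|\mu\|_{\mathcal M}$, and $\eta(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The integral bound follows from $J/\tau^2=-\partial_t(1/\tau)$ and $\tau(1,x)\geq e^{-\Lambda}$. Since $\tau$ increases with time, \eqref{eq:J} gives $\eta(t)\leq e^{\Lambda(t-s)}\eta(s)$ for $1\leq s\leq t$. Lemma~\ref{lem:decay} applies.
\end{proof}

\begin{prop}\label{prop:jac}
Let $0<2\delta<b-a\leq L$ and $E=[a+\delta,b-\delta]$. Suppose that $|\mu|(E)>0$, and put $C=16\,|\mu|(E)^{-3}(\sin\delta)^{-4}$. Then, for every $t>0$:
\begin{enumerate}[label=(\roman*)]
\item if $\mu\geq0$ on $(a,b)$, then $J(t,z)\leq C\eta(t)$ for all $z\in E$;
\item if $\mu\leq0$ on $(a,b)$, then $\min\{J(t,a),J(t,b)\}\leq C\eta(t)$.
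\end{enumerate}
\end{prop}

\begin{proof}
Fix $t$. The interval $\chi(t,[a,b])$ has length at most $2\pi/3$. Let $\theta_0$ be its midpoint and put $f=\operatorname{Re}(e^{-i\theta_0}\gamma)=y\cos(\chi-\theta_0)$. By Lemma~\ref{lem:hill},
\[
 D^2f+f=-\tau f\mu,\qquad\text{and}\qquad\tfrac12y\leq f\leq y\quad\text{on }[a,b].
\]
For $z\in E$ consider the Green function
\[
 \Gamma(x)=\sin\bigl(\min\{x,z\}-a\bigr)\sin\bigl(b-\max\{x,z\}\bigr),\qquad a\leq x\leq b .
\]
It vanishes at $a$ and $b$, and $D^2\Gamma+\Gamma=-\sin(b-a)\delta_z$ in $(a,b)$. Two integrations by parts give
\begin{equation}\label{eq:green}
 \int_{(a,b)}\Gamma\tau f\dd\mu=\sin(b-a)f(z)-\sin(b-z)f(a)-\sin(z-a)f(b).
\end{equation}
As $b-a<\pi$, the three sines are positive, $\Gamma\geq0$ on $[a,b]$, and $\Gamma\geq\sin^2\delta$ on $E$. H\"older's inequality gives
\[
 |\mu|(E)^3\leq\Bigl(\int_E\tau y\dd|\mu|\Bigr)^2\int_E(\tau y)^{-2}\dd|\mu|
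 \leq\Bigl(\int_E\tau y\dd|\mu|\Bigr)^2\eta .
\]
Therefore
\begin{equation}\label{eq:large}
 \int_{(a,b)}\Gamma\tau f\dd|\mu|\geq\frac{\sin^2\delta}{2}\int_E\tau y\dd|\mu|\geq2(C\eta)^{-1/2}.
\end{equation}
By \eqref{eq:green}, the left side of \eqref{eq:large} is at most $y(z)$ in case (i), and at most $y(a)+y(b)$ in case (ii). Both claims follow, because $J=y^{-2}$.
\end{proof}

\subsection{The one- and two-atom bounds}

\begin{prop}\label{prop:atoms}
If $g_0$ has a decomposition, then \eqref{eq:atoms} holds for every component.
\end{prop}

\begin{proof}
Lift the arc of the component to an open interval $I\subset\R$ of length at most $L$. Let $\nu$ be the restriction of $|\mu|$ to $I$, let $\kappa$ be its mass, and fix $0<\varepsilon<\kappa/6$. Since $\nu$ has no atoms, there is $\delta\in(0,1)$ such that every interval of length $\delta$ has $\nu$-mass at most $\varepsilon$. Suppose that
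\begin{equation}\label{eq:pair}
 a<b,\qquad a,b\in\overline I,\qquad\nu([a,b])\geq3\varepsilon .
\end{equation}
Then $b-a>2\delta$ and $\nu([a+\delta,b-\delta])\geq\varepsilon$. Thus Proposition~\ref{prop:jac} applies to every pair satisfying \eqref{eq:pair}, with the common constant $C_\varepsilon=16\varepsilon^{-3}(\sin\delta)^{-4}$.

Fix $t>0$. For a positive component, take $(a,b)=I$. By Proposition~\ref{prop:jac}(i), $J(t,\cdot)\leq C_\varepsilon\eta(t)$ on one interval, which carries all but at most $2\varepsilon$ of the mass of $\nu$.

For a negative component, let $x_*$ be a maximum point of $J(t,\cdot)$ on $\overline I$. The sets
\[
 \{x\in I:x<x_*,\ \nu([x,x_*])\geq3\varepsilon\},\qquad
 \{x\in I:x>x_*,\ \nu([x_*,x])\geq3\varepsilon\}
\]
are intervals, one of which may be empty. Together they carry all but at most $6\varepsilon$ of the mass. If $x$ belongs to either of them, Proposition~\ref{prop:jac}(ii) gives
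\[
 J(t,x)=\min\{J(t,x),J(t,x_*)\}\leq C_\varepsilon\eta(t).
\]

In both cases $\chi(t)$ maps each of these intervals onto an interval of length at most $LC_\varepsilon\eta(t)$. Move the mass of $\chi(t)_\#\nu$ on each image to one point of that image, and move the remaining mass to one of the chosen points. This shows that
\[
 \dBL\bigl(\chi(t)_\#\nu,\mathfrak A_\ell(\kappa)\bigr)\leq\kappa LC_\varepsilon\eta(t)+12\varepsilon,
\]
with $\ell=1$ for a positive component and $\ell=2$ for a negative one. Let $t\to\infty$, using Lemma~\ref{lem:eta}, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Limit sets and jump profiles}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Proposition~\ref{prop:atoms} gives \eqref{eq:atoms}. By Lemma~\ref{lem:compact}, the orbit lies in the set $\mathcal B(\|g_0\|_\infty,\|\mu\|_{\mathcal M})$, which is compact in $W^{\alpha,r}$ and on which $L^1$ and $W^{\alpha,r}$ convergence agree. Hence $\Omega_+(g_0)$ is nonempty and compact. Every sequence $g(t_n)$ with $t_n\to+\infty$ has a subsequence converging to a point of $\Omega_+(g_0)$, which proves \eqref{eq:attract}.

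Let $h\in\Omega_+(g_0)$, say $g(t_n)\to h$ with $t_n\to+\infty$. For each $t\in\R$, Lemma~\ref{lem:compact}(ii) gives $S_th=\lim g(t_n+t)\in\Omega_+(g_0)$, so the limit set is invariant. Along a diagonal subsequence, each $\nu_j^\pm(t_n)$ has a weak-* limit $\rho_j^\pm$, and each $\chi(t_n,b_k)$ has a limit $z_k$ in $\T$. By \eqref{eq:atoms}, $\rho_j^+\in\mathfrak A_1(m_j^+)$ and $\rho_j^-\in\mathfrak A_2(m_j^-)$. For $\varphi\in C^1(\T)$, \eqref{eq:transport} and \eqref{eq:dec} give
\[
 -\int\varphi'g(t_n)\dd\theta=\sum_{j\in\mathcal J_+}\int\varphi\dd\nu_j^+(t_n)-\sum_{j\in\mathcal J_-}\int\varphi\dd\nu_j^-(t_n)+\sum_{k\in\mathcal J_0}c_k\varphi(\chi(t_n,b_k)).
\]
The terms are bounded by $\|\varphi\|_\infty$ times the summable numbers $m_j^\pm$ and $|c_k|$. We may therefore pass to the limit term by term, and we obtain \eqref{eq:limit}. The same summability gives absolute convergence in total variation.
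\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For a finite decomposition and $h\in\Omega_+(g_0)$, the measure in \eqref{eq:limit} is supported on at most $M_++2M_-+M_0=N_+$ points. Thus $\Omega_+(g_0)\subset\mathcal P_{N_+}(\|g_0\|_\infty)$, and \eqref{eq:finite} follows from \eqref{eq:attract}. The other assertions are Proposition~\ref{prop:atoms} and Lemma~\ref{lem:compact}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C1}]
(i) The connected components of $\{g_0'>0\}$ and $\{g_0'<0\}$ provide a decomposition with $\mathcal J_0=\varnothing$. The orbit is precompact in $W^{\alpha,r}$ by Lemma~\ref{lem:compact}, so weak convergence of $g(t_n)$ implies strong convergence. Hence $h$ lies in $\Omega_+(g_0)$ or $\Omega_-(g_0)$, and these are compact invariant sets of jump profiles.

(ii) In this case $M_+=M_-=n$ and $M_0=0$.

(iii) Choose an interval $(a,b)$ on which $g_0'>0$, and let $E$ and $C$ be as in Proposition~\ref{prop:jac}. For $t>0$, part (i) of that proposition and H\"older's inequality give
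\[
 0<\mu(E)=\int_{\chi(t,E)}g_\theta\dd\theta\leq\|g_\theta(t)\|_{L^p}\bigl(L\min\{1,C\eta(t)\}\bigr)^{1/p'} .
\]
By Lemma~\ref{lem:eta}, $\|g_\theta(t)\|_{L^p}^{-p'}$ is integrable on $(0,\infty)$. Negative times follow from \eqref{eq:reverse}.
\end{proof}

\begin{rem}
The symmetry entered only through $L\leq2\pi/3$ and the fact that all nonzero frequencies exceed $2$ in absolute value. The same proofs therefore apply with $L=2\pi/m$ for every $m\geq3$. Like \cite{CFQ}, we do not obtain relaxation for $BV$ data that have no decomposition.
\end{rem}

\end{document}
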